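\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper, left=2.55cm, right=2.55cm, top=2.2cm, bottom=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\TZ}{\operatorname{Tz}}
\newcommand{\TCH}{\operatorname{TCH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Nm}{\operatorname{Nm}}
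\newcommand{\sfs}{{\rm sfs}}
\newcommand{\eq}{{\rm eq}}

\begin{document}
\title{A moving lemma for relative cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic cycles, moving lemma, additive higher Chow group, higher Chow group with modulus, equidimensional cycle}
\subjclass[2020]{Primary 14C25; Secondary 19E15, 14F42}

\begin{abstract}
We extend the sfs-moving lemma of Krishna and Park from semi-local schemes over an infinite perfect field to regular affine schemes essentially of finite type over any field. In positive characteristic, the cycles can be made finite \'etale over the base. In every codimension, we show that the cycles equidimensional over the base compute the additive higher Chow groups. Over a semi-local base, we prove corresponding results for higher Chow groups with an arbitrary modulus pair as coefficient. For Bloch's higher Chow groups, we show that the extension to affine bases is false.
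\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The moving lemmas of Chow and Bloch \cite{Bl} put a cycle in good position with respect to finitely many subvarieties. To treat a cycle as a family over a base scheme, one needs good position over all points of the base at once, and preferably finiteness and smoothness as well. Krishna and Park \cite{KP-sfs} obtained such a result, the \emph{sfs-moving lemma}, for additive and ordinary higher Chow groups. It concerns cycles of relative dimension zero over a smooth semi-local scheme, and the ground field has to be infinite and perfect.

Our aim is to lift the restrictions on the field, on the base and on the relative dimension, and to allow any modulus. We first state the results and compare them with earlier work. We then describe the proofs and say what they leave open.

\subsection{The moving lemma for additive cycles}
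Let $k$ be a field and let $X$ be a regular affine $k$-scheme essentially of finite type. Let $\TZ^q(X,\bullet;m)$ be its additive cycle complex, with homology $\TCH^q(X,n;m)$. The cycles all of whose face intersections have fibers of the expected dimension over \emph{every} point of $X$ form a subcomplex $\TZ^q(X,\bullet;m)_{\eq}$.

An integral cycle $Z\subset X\times\A^1\times\square^{n-1}$ in $\TZ^n(X,n;m)$ is an \emph{sfs-cycle} if it misses the proper faces, is finite and surjective over a component of $X$, and has regular image in each $X\times\A^1\times\square^{j}$. We write $\TCH^n_{\sfs}(X,n;m)$ for the subgroup of $\TCH^n(X,n;m)$ generated by these cycles. Our main result is the following.

\begin{thm}\label{thm:Main-1}
Let $k$ be any field, let $X$ be a regular affine $k$-scheme essentially of finite type, and let $m\ge1$.
\begin{enumerate}
\item For every $q\ge1$, the inclusion $\TZ^q(X,\bullet;m)_{\eq}\subset\TZ^q(X,\bullet;m)$ is a quasi-isomorphism.
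\item For every $n\ge1$, we have $\TCH^n_{\sfs}(X,n;m)=\TCH^n(X,n;m)$. More precisely, this group is generated by sfs-cycles $Z$ for which $Z\to X\times\A^1$ is a closed immersion.
\item If $k$ has positive characteristic, or if $X$ is semi-local, the generators in $(2)$ can be chosen finite \'etale over $X$.
\end{enumerate}
\end{thm}

Part (2) for $X$ semi-local and $k$ infinite and perfect is \cite[Theorem 1.1]{KP-sfs}. Krishna and Park later used that theorem to identify $\TCH^n(X,n;m)$ with big de Rham--Witt forms, for regular semi-local $X$ essentially of finite type over any field \cite[Theorem 1.1]{KP-dRW}. The sfs-moving lemma itself over finite fields was raised as a problem by Gupta and Krishna, after \cite[Corollary 1.2]{GK}.

The closest result to (1) is the moving lemma of Kai \cite{Kai}, which gives proper intersection with finitely many prescribed subvarieties of a smooth affine $X$. The theorem of Kai and Miyazaki \cite{KM} concerns equidimensionality over the cubes rather than over $X$, and it is a statement about pro-systems in the modulus.

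\subsection{The moving lemma for an arbitrary modulus}
Let $Y$ be a separated $k$-scheme of finite type and pure dimension $e$. Let $D\subset Y$ be an effective Cartier divisor, possibly empty, and put $Y^\circ=Y\setminus D$. We denote the Binda--Saito complex \cite{BS} of the pair $(X\times Y,X\times D)$ by $z^q_{Y|D}(X,\bullet)$, and its homology by $\CH^q_{Y|D}(X,n)$. No sheafification is performed. Put $\square^\times=\P^1\setminus\{0,1,\infty\}$.

\begin{thm}\label{thm:Main-2}
Let $k$ be any field and let $V$ be a regular semi-local $k$-scheme essentially of finite type. Assume that either {\rm(a)} $V$ is smooth over $k$, or {\rm(b)} $(Y,D)$ is defined over a perfect subfield of $k$.
\begin{enumerate}
\item For every $q\ge0$, the inclusion $z^q_{Y|D}(V,\bullet)_{\eq}\subset z^q_{Y|D}(V,\bullet)$ is a quasi-isomorphism.
\item In case {\rm(a)}, assume also that $Y^\circ$ is smooth. Then for every $n\ge0$, the group $\CH^{e+n}_{Y|D}(V,n)$ is generated by the cycles $(\nu,\phi)_*[V']$, where $\nu\colon V'\to V$ is finite \'etale and $\phi\colon V'\to Y^\circ\times(\square^\times)^n$ is a $k$-morphism.
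\item If $n\ge1$, one may require in $(2)$ that $(\nu,y_1\circ\phi)\colon V'\to V\times\square$ be a closed immersion.
\end{enumerate}
\end{thm}

The scheme $Y$ need not be affine or proper, and in (1) it may be singular. For $D=\emptyset$, statements of type (1) go back to the duality theorems of Friedlander and Voevodsky \cite{FV}.

When $Y=\Spec(k)$, we obtain the first half of the next result. It removes the hypotheses on $k$ from \cite[Theorem 1.2]{KP-sfs}; compare \cite[Lemma 3.11]{EVMS} and the footnote about it in \cite{KP-sfs}. The second half shows that the global statement of Theorem \ref{thm:Main-1} is special to additive cycles.

\begin{thm}\label{thm:Main-3}
For a regular semi-local scheme $V$ essentially of finite type over any field, Bloch's group $\CH^n(V,n)$ is generated by sfs-cycles which are \'etale over $V$. On the other hand, there is a smooth affine complex variety $X$ such that $\CH^3(X,3)$ is not generated by the subvarieties of $X\times(\square^\times)^3$ which are finite and surjective over $X$.
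\end{thm}

\subsection{The presentation lemma}
The geometric input for these theorems says that a cycle can be rebuilt, near finitely many points, from its restriction to an arbitrarily small dense open set.

\begin{thm}\label{thm:Pres}
Let $X$ be a smooth connected affine $k$-scheme of finite type, let $V$ be its localization at a finite set of points, and let $U\subset X$ be a dense affine open. Let $\alpha\in z^q_{Y|D}(X,n)$ be equidimensional over $U$. Then there are finite \'etale maps $\nu_i\colon E_i\to V$ and morphisms $\rho_i\colon E_i\to U$ for $i=0,1$, which define a chain map
\[
T=\nu_{1*}\rho_1^*-\nu_{0*}\rho_0^*\colon z^q_{Y|D}(U,\bullet)_{\eq}\to z^q_{Y|D}(V,\bullet)_{\eq},
\]
and there are admissible cycles $\gamma,\delta$ over $V$, with the following properties.
\begin{enumerate}
\item $\alpha_V=T(\alpha_U)+\partial\gamma+\delta$.
\item If $\partial\alpha=0$, then $\delta=0$.
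\item If $\partial\alpha$ is equidimensional over $X$, then $\delta$ is equidimensional over $V$.
\end{enumerate}
\end{thm}

\subsection{Outline of proofs and remarks}
In \S\ref{sec:Cycles}, we express the modulus condition by valuations, and observe that it fails by at most a polynomial factor at the boundary of the base. In \S\ref{sec:Pres}, we put the diagonal of $V$ in a pencil on a relative affine curve. This follows Quillen \cite[\S7]{Qu1} and Voevodsky \cite[Lecture 11]{MVW}. We take the pencil so flat at infinity that it absorbs the polynomial factor. Pencils of high modulus also underlie the injectivity theorem of Kahn, Saito and Yamazaki for reciprocity presheaves \cite[Theorem 6]{KSY}. Here they act directly on chains, and their end members are made \'etale. Theorem \ref{thm:Main-2} is deduced in \S\ref{sec:Semi}.

The passage to affine schemes in \S\ref{sec:Patch} adapts to cycles the dilation $t\mapsto f^Nt$ used by Quillen \cite{Qu2} and Vorst \cite{Vo}. Patching destroys finiteness over the base. To restore it, we find explicit generators in \S\ref{sec:Symb} and deform them in \S\ref{sec:MR}. This last deformation is modeled on the twisted translations of \cite{Kai} and \cite[\S3]{KP-sfs}. We use none of the earlier moving lemmas, and finite fields need no norm argument.

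Remark \ref{remk:sharp} shows that several of our hypotheses are necessary. Two things are not achieved here. We do not treat arbitrary regular Noetherian rings, in particular those of mixed characteristic, because our curves come from a fibration over a field. We also do not decide whether additive cycles of positive relative dimension can be made smooth.

\subsection{Conventions}
The field $k$ is arbitrary. An affine scheme is essentially of finite type over $k$ if its ring is a localization of a finitely generated $k$-algebra, and it is smooth if the latter algebra can be chosen smooth. In proofs we assume that regular base schemes are connected, as we may.

The dimension of a set of points of a $k$-scheme is the supremum of the transcendence degrees of their residue fields over $k$. For a fiber over a point $x$, we use $k(x)$ in place of $k$. With this convention the usual dimension formulas survive localization.

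A \emph{valued field} is an extension of $k$ with a Krull valuation $|\cdot|$, trivial on $k$ and written multiplicatively. For a ring $A$ mapping to it, $|A|\le1$ means that the image lies in the valuation ring.

\section{The equidimensional and sfs-cycles}\label{sec:Cycles}
This section recalls the cycle complexes, defines the special cycles that we study, and establishes the estimate that controls the modulus in all later constructions.

\subsection{Cycles with modulus}
Let $\square=\P^1\setminus\{1\}$, with coordinate $y$. The function $u=1/(1-y)$ identifies $\square$ with $\A^1$, and the faces $y=\infty$ and $y=0$ with $u=0$ and $u=1$. Let $F^1$ be the divisor $\sum_i\{y_i=1\}$ on $(\P^1)^n$.

Let $X$ be affine and essentially of finite type. An integral closed subscheme $Z\subset X\times Y^\circ\times\square^n$ satisfies the \emph{modulus condition} if $D\le F^1$ after pull-back to the normalization of its closure $\overline Z\subset X\times Y\times(\P^1)^n$. For $X$ regular, we call $Z$ \emph{admissible} if in addition it meets all faces properly. The group $z^q_{Y|D}(X,n)$ is the free abelian group on the admissible $Z$ of codimension $q$, modulo the degenerate ones. The differential is $\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. For $Y=\Spec(k)$ this is Bloch's complex, and for $Y=\A^1=\Spec k[t]$ we have
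\[
\TZ^q(X,n;m)=z^q_{\A^1|(m+1)\{0\}}(X,n-1).
\]

In a homotopy, the extra factor $\square$ is placed first and its $u$-coordinate is called $\lambda$. We use freely that flat pull-back, finite push-forward and intersection with Cartier divisors commute on the level of cycles when all intersections involved are proper \cite[\S\S1.7, 2.3, 2.4]{Fu}.

\begin{defn}\label{defn:eq}
An admissible $Z$ of codimension $q$ is \emph{equidimensional} over $X$ if
\[
\dim\bigl(Z\cap(x\times Y\times F)\bigr)\le e+\dim F-q
\]
for every point $x\in X$ and every face $F\subset\square^n$, including $F=\square^n$. These cycles generate a subcomplex $z^q_{Y|D}(X,\bullet)_{\eq}$.

An \emph{\'etale cycle} is a $\Z$-linear combination of cycles $(\nu,\phi)_*[X']$, with $\nu\colon X'\to X$ finite \'etale and $\phi\colon X'\to Y^\circ\times(\square^\times)^n$.
\end{defn}

The support of an \'etale cycle is closed in $X\times Y\times(\P^1)^n$ and misses $D$ and all proper faces. Such a cycle is therefore admissible, with boundary zero.

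Additive sfs-cycles were defined in \S\ref{sec:Intro}. For Bloch's complex, one omits the factor $\A^1$. For a smooth semi-local scheme over a perfect field, these are the sfs-cycles of \cite[\S2.5]{KP-sfs}. The cycles that we construct will be smooth over $k$ whenever the base is.

\subsection{The modulus condition via valuations}
A \emph{valued point} of $Z$ is a point $(x,\eta,u_1,\dots,u_n)$ with values in a valued field, such that $\eta$ extends to a point of $Y$ over the valuation ring. We write $|D|$ for the value of a local equation of $D$ at this extension, and we put $\|u\|=\prod_i\max(1,|u_i|)$. Points with values in a valued field lift along finite surjective maps, after a finite extension of the valued field.

\begin{lem}\label{lem:val}
Let $A$ be a $k$-algebra essentially of finite type, and let $Z\subset\Spec(A)\times Y^\circ\times\square^n$ be integral and closed.
\begin{enumerate}
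\item $Z$ satisfies the modulus condition if and only if $|D|\cdot\|u\|\ge1$ at every valued point with $|A|\le1$. In this case $Z$ is closed in $\Spec(A)\times Y\times\square^n$.
\item Suppose that $Z$ satisfies the modulus condition and that $A=A_0[a_1,\dots,a_l]$ for a subring $A_0$. Then there is an integer $c\ge0$ such that at every valued point with $|A_0|\le1$, we have
\[
|D|\cdot\|u\|\ge\max(1,|a_1|,\dots,|a_l|)^{-c}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Cover $Y\times(\P^1)^n$ by finitely many affine opens $\Spec(B)$ on which $D$ and $F^1$ have equations $\delta$ and $\varphi$. The modulus condition says that $\varphi/\delta$ is integral over the ring of $\overline Z$ in each chart. Thus on $\overline Z$ we have an equation
\[
\varphi^N+\gamma_1\delta\varphi^{N-1}+\dots+\gamma_N\delta^N=0,\qquad\gamma_i\in A\otimes_kB.
\]
It shows that $\delta\ne0$ wherever $\varphi\ne0$, which gives the closedness. A valued point has $|B|\le1$ for some chart. There $|\varphi|=\|u\|^{-1}$, and the equation gives $|\varphi/\delta|\le\max(1,|\gamma_1|,\dots,|\gamma_N|)$. Writing the $\gamma_i$ as polynomials in the $a_j$, we obtain (2). The same bound gives the necessity in (1). For the sufficiency, use the valuations of the prime divisors on the normalization of $\overline Z$.
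\end{proof}

\subsection{Reduction to smooth schemes of finite type}

\begin{lem}\label{lem:limit}
Let $X=\Spec(R)$ be regular and let $S\subset R$ be a multiplicative set. Then $z^q_{Y|D}(S^{-1}R,\bullet)=\varinjlim_{f\in S}z^q_{Y|D}(R_f,\bullet)$, and likewise for the equidimensional subcomplexes. In particular, every admissible cycle is equidimensional over a dense open subset of $X$.
\end{lem}

\begin{proof}
Take the closure over $X$ of an admissible $Z$ over $S^{-1}R$. Admissibility can fail only at finitely many components of face intersections and finitely many prime divisors of the normalization. Their generic points lie over primes of $R$ which meet $S$, so inverting one $f\in S$ removes them all. The set of points of $X$ where the inequalities of Definition \ref{defn:eq} fail is constructible. If it misses $\Spec(S^{-1}R)$, it is removed in the same way. The last assertion is the case $S=R\setminus\{0\}$.
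\end{proof}

\begin{lem}\label{lem:smooth}
It suffices to prove Theorem \ref{thm:Main-2} when $V$ is smooth over $k$, assuming for $(2)$ and $(3)$ that $k$ is perfect or $Y^\circ$ is smooth.
\end{lem}

\begin{proof}
We use the descent argument of \cite[\S7, proof of Theorem 5.11]{Qu1}. Suppose that $(Y,D)$ is defined over a perfect field $k_0\subset k$. Write $V$ as the localization of a regular affine $X$ of finite type at a finite set $\Sigma$. Then $X=X_i\otimes_{k_i}k$ for all sufficiently large subfields $k_i$ finitely generated over $k_0$. Each $X_i$ is regular by flat descent, so its localization $V_i$ at the image of $\Sigma$ is smooth and essentially of finite type over $k_0$.

Every cycle over an open subset of $X$ descends to some $k_i$. Admissibility and equidimensionality are unaffected by extension of the ground field. With Lemma \ref{lem:limit}, this shows that the two complexes for $V$ are the direct limits of those for the $V_i$. The cycles described in (2) and (3) are stable under these base changes.
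\end{proof}

\section{Pencils on relative curves}\label{sec:Pres}
In this section we prove the presentation lemma. We first fiber the base by curves, and then move a divisor on a relative curve.

\subsection{A fibration}
We need the following form of Quillen's presentation \cite[\S7, Lemma 5.12]{Qu1}. The proof works over every field.

\begin{lem}\label{lem:fibration}
Let $X=\Spec(A)$ be smooth, connected and of finite type, of dimension $d\ge1$. Let $\Sigma$ be a nonempty finite set of closed points and let $U\subset X$ be a dense open. Then there are a finite flat map $X\to\A^{d-1}\times\A^1$ and a closed subset $W\supset X\setminus U$, finite over $\A^{d-1}$, such that the map is \'etale at $\Sigma$ and outside $W$.
\end{lem}

\begin{proof}
Let $(z_1,\dots,z_d)\colon X\to\A^d$ be finite. After replacing each $z_i$ by a monic polynomial in $z_i$, we may assume that the $z_i$ vanish on $\Sigma$. By the Chinese remainder theorem, there are $x_1,\dots,x_d\in A$ whose differentials form a basis of $\Omega^1_{X/k}$ at each point of $\Sigma$. Put $w_i=x_i+z_i^N$ with $N\ge2$. Then $w=(w_1,\dots,w_d)$ is \'etale at $\Sigma$.

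Since the $x_i$ are integral over $k[z]$, there is a $c$ with $|x_i|\le\max(1,|z_1|,\dots,|z_d|)^c$ for all valuations of $k(X)/k$. Take $N>c$. If $|z_j|=\max_i|z_i|>1$, then $|w_j|=|z_j|^N>1$. Hence the $z_i$ are integral over $k[w]$, and $w$ is finite. It is flat because its source and target are smooth of the same dimension.

Let $W$ be the union of $X\setminus U$ and the non-\'etale locus of $w$. Its image lies in a hypersurface of $\A^d$. Nagata's change of variables makes the equation of this hypersurface monic in the last coordinate.
\end{proof}

\subsection{Pencils with \'etale end members}

\begin{lem}\label{lem:pencil}
Let $V=\Spec(R)$ be a Noetherian semi-local $k$-scheme and let $C=\Spec(B)$ be finite over $\Spec R[s]$. Let $\Theta\subset C$ be a closed subset, finite over $V$, outside which $C\to V$ is smooth of relative dimension one. Let $\Delta$ be an effective Cartier divisor on $C$ supported in $\Theta$. Given $a_1,\dots,a_l\in B$ and $c\ge0$, there are $G_0,G_1\in B$ with the following properties.
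\begin{enumerate}
\item The scheme $H=\{(1-\lambda)G_0+\lambda G_1=0\}\subset C\times\A^1$ is finite over $V\times\A^1$. At each point of $H$ with values in a valued field and with $|R|\le1$, we have
\[
\max(1,|a_1|,\dots,|a_l|)^c\le\max(1,|\lambda|).
\]
\item As schemes, $\{G_0=0\}=\Delta\sqcup E_0$ and $\{G_1=0\}=E_1$, where $E_0$ and $E_1$ miss $\Theta$.
\item $E_0$ and $E_1$ are finite \'etale over $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_0\subset C$ and $\Theta_0\subset\Theta$ be the unions of the closed fibers over $V$, and let $J\subset B$ be the invertible ideal of $\Delta$. The set $\Theta_0$ is finite. Choose $g_0\in J$ generating $J$ at each point of $\Theta_0$, and $g_1\in B$ with no zero on $\Theta_0$. Choose a monic $P\in R[s]$ of positive degree which lies in $J$ and vanishes on $\Theta$. For $\epsilon\in k^\times$ and $N\ge2$, put
\[
G_i=\epsilon P^N+g_i.
\]

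\textbf{Step 1.} \emph{For any such $g_0,g_1,P$, properties $(1)$ and $(2)$ hold for all large $N$ and all $\epsilon$.}

As $B$ is integral over $R[s]$, there is a $c_0$ such that all $|g_i|$ and $|a_j|$ are at most $\max(1,|s|)^{c_0}$ whenever $|R|\le1$. If $|s|>1$, then $|P|\ge|s|$. On $H$ we have $\epsilon P^N=-(1-\lambda)g_0-\lambda g_1$, and therefore
\[
\max(1,|s|)^{N-c_0}\le\max(1,|\lambda|).
\]
For $N>c_0(c+1)$, this gives the estimate in (1). It also shows that $s$ is integral over $R[\lambda]$ on $H$, so that $H$ is finite over $V\times\A^1$.

For $\theta\in\Theta_0$ we have $P^N\in\fm_\theta J$. Thus $G_0$ generates $J$ at $\theta$, and $G_1$ is a unit there. The closed subschemes $E_0$ and $E_1$ with ideals $G_0J^{-1}$ and $G_1B$ therefore miss $\Theta_0$. Since $\Theta_0$ is the set of closed points of $\Theta$, they miss $\Theta$. This proves (2).

\textbf{Step 2.} \emph{The choices can be made so that $(3)$ holds.}

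The $E_i$ are finite over $V$ by (1). By the Jacobian criterion, it suffices that the relative differential $dG_i$ be nonzero at every zero of $G_i$ on the smooth curve $C_0\setminus\Theta_0$.

Suppose that $k$ has characteristic zero. Choose $P$ first, and then choose the $g_i$ to be nonzero at the finitely many zeros of $P$ on $C_0\setminus\Theta_0$. Fix a large $N$. The zero scheme of $G_i$ on this curve is the fiber of $-g_i/P^N$ over $\epsilon$. This function has finitely many critical values, so all but finitely many $\epsilon$ will do.

Suppose that $k$ has characteristic $p>0$. We use the familiar device of adding $p$-th powers (cf.\ \cite{Ke}). By the Chinese remainder theorem, choose $g_i$ so that $dg_i$ is nonzero at some point of each component of $C_0\setminus\Theta_0$. Its set of zeros $\Xi_i$ on this curve is then finite. Choose $h_i\in J$ vanishing on $\Theta_0$, with values $0$ or $1$ on $\Xi_i$, such that $g_i+h_i^p$ has no zero on $\Xi_i$. Replacing $g_i$ by $g_i+h_i^p$ affects neither $dg_i$ nor the conditions at $\Theta_0$. Now choose $P$ to vanish on $\Xi_0\cup\Xi_1$ as well, and take $N$ large and divisible by $p$. Then $dG_i=dg_i$, and $G_i$ has no zero on $\Xi_i$.
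\end{proof}

\subsection{The proof of the presentation lemma}

\begin{proof}[Proof of Theorem \ref{thm:Pres}]
Let $d=\dim X$. If $d=0$, take $E_1=V$ and $E_0=\emptyset$. Suppose that $d\ge1$. We may replace the given points by closed specializations, and restrict to the original $V$ at the end. Apply Lemma \ref{lem:fibration} and put
\[
C=V\times_{\A^{d-1}}X.
\]
The projection $\rho\colon C\to X$ is flat, and $C$ is finite over $V\times\A^1$. The diagonal $\Delta\cong V$ is a section of $C\to V$ through the smooth locus, hence a Cartier divisor. The set $\Theta=\Delta\cup\rho^{-1}(W)$ is finite over $V$, and $C\to V$ is smooth outside it.

Let $a_1,\dots,a_l$ generate $\mathcal O(X)$ over $k$. Choose $c$ as in Lemma \ref{lem:val}(2), with $A_0=k$, for all components of $\alpha$. Let $H,E_0,E_1$ be given by Lemma \ref{lem:pencil}, and let $\nu_i$ and $\rho_i$ be the two projections of $E_i$. Note that $\rho_i(E_i)\subset U$.

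For $Z$ equidimensional over $U$, define $\rho_i^*Z$ by pulling $Z$ back to $\rho^{-1}(U)$ and intersecting with the divisor $E_i$. This intersection is proper on every face, because $E_i$ is finite over $V$ and the fibers of $Z$ have the expected dimension. The cycle $\nu_{i*}\rho_i^*Z$ is equidimensional for the same reason. It satisfies the modulus condition by Lemma \ref{lem:val}(1), since $\mathcal O(E_i)$ is integral over $\mathcal O(V)$. This defines the chain map $T$.

Now let $Z$ be a component of $\alpha$ or of one of its faces. We define $h(Z)$ by intersecting $\rho^*Z\times\A^1$ with the divisor $H$ and pushing forward along the finite map $H\to V\times\A^1$. We must check that it is defined and admissible.

\textbf{Step 1.} \emph{The intersections are proper.}

Let $Z_F$ be the intersection of $Z$ with a face $F$, and put $r=e+\dim F-q$, so that $\dim Z_F\le d+r$. Let $I$ be one of $\A^1$, $\{0\}$, $\{1\}$, and let $H_I$ be the part of $H$ over $I$. We need the bound
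\begin{equation}\label{eqn:dim}
\dim(Z_F\times_XH_I)\le d+r+\dim I.
\end{equation}
Over $X\setminus W$, it holds because $\dim H_I\le d+\dim I$ and the fibers of $Z_F$ have dimension at most $r$.

Over $W$, the function $G_1$ has no zero, so the equation of $H$ is a nonzero polynomial in $\lambda$ at each point of $\rho^{-1}(W)$. Hence $H\to C$ is quasi-finite there. As $\dim(Z_F\times_XC)\le d+r+1$, this settles $I=\A^1$. If $I$ is a point, the only part of $H_I$ which can lie over $W$ is in $\Delta$, and $Z_F\times_X\Delta=(Z_F)_V$ has dimension at most $d+r$. This proves \eqref{eqn:dim}.

\textbf{Step 2.} \emph{The modulus condition holds.}

Take a valued point of $h(Z)$ with $|\mathcal O(V)|\le1$, and lift it to $Z\times_XH$. Its projection to $Z$ is a valued point of a component of $\alpha$, and coordinates equal to $0$ or $1$ do not affect $\|u\|$. Lemmas \ref{lem:val}(2) and \ref{lem:pencil}(1) give
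\[
|D|\cdot\|u\|\ge\max(1,|a_1|,\dots,|a_l|)^{-c}\ge\max(1,|\lambda|)^{-1}.
\]
This is the inequality of Lemma \ref{lem:val}(1) for $h(Z)$.

\textbf{Step 3.} \emph{The boundary.}

The fibers of $H$ over $\lambda=0$ and $\lambda=1$ are $\Delta\sqcup E_0$ and $E_1$. Hence
\[
\partial h(\alpha)+h(\partial\alpha)=T(\alpha_U)-\alpha_V.
\]
Put $\gamma=-h(\alpha)$ and $\delta=-h(\partial\alpha)$. Since $h$ takes degenerate cycles to degenerate cycles, (1) and (2) follow. If $Z$ is equidimensional over all of $X$, then the fibers of $Z_F\times_XH_I$ over $V$ have dimension at most $r+\dim I$, because $H_I$ is finite over $V\times I$. So $h(Z)$ is equidimensional, which proves (3).
\end{proof}

\section{The moving lemma over semi-local schemes}\label{sec:Semi}
This section is devoted to Theorem \ref{thm:Main-2}. In view of Lemma \ref{lem:smooth}, we let $V=\Spec(R)$ be smooth, connected and semi-local, with function field $K$.

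\subsection{Equidimensional representatives}

\begin{proof}[Proof of Theorem \ref{thm:Main-2}(1)]
Let $\alpha\in z^q_{Y|D}(V,n)$ have equidimensional boundary. By Lemma \ref{lem:limit}, it extends with the same property to a smooth affine $X$ of finite type which has $V$ as a localization, and it is equidimensional over a dense affine open $U$. By Theorem \ref{thm:Pres}, $\alpha$ is the sum of a boundary and an equidimensional cycle. So the quotient of the two complexes is acyclic.
\end{proof}

The presentation lemma also transports representatives from the generic point to $V$.

\begin{lem}\label{lem:generic}
Let $\xi\in\CH^q_{Y|D}(V,n)$, and let $\beta$ be any cycle over $K$ which represents $\xi_K$. For a sufficiently small dense affine open $U$ of a smooth model of $V$, the closure $\beta_U$ is equidimensional and $\xi$ is represented by $T(\beta_U)$, for some $T$ as in Theorem \ref{thm:Pres}.
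\end{lem}

\begin{proof}
Represent $\xi$ by a cycle $\alpha$ with $\partial\alpha=0$ on a model $X$. By Lemma \ref{lem:limit}, for small $U$ we have $\alpha_U=\beta_U+\partial\gamma'$ with all three cycles equidimensional. By Theorem \ref{thm:Pres}, $\xi$ is represented by $T(\alpha_U)=T(\beta_U)+\partial T(\gamma')$.
\end{proof}

The second assertion below is the analogue of finiteness in positive relative dimension.

\begin{cor}
The map $\CH^q_{Y|D}(V,n)\to\CH^q_{Y|D}(K,n)$ is injective. Given a compactification $\overline Y$ of $Y$, every class over $V$ has an equidimensional representative whose closure in $V\times\overline Y\times(\P^1)^n$ has all fibers of dimension at most $e+n-q$.
\end{cor}

\begin{proof}
For the first assertion, take $\beta=0$ in Lemma \ref{lem:generic}. For the second, shrink $U$ so that the closure of $\beta_U$ satisfies the bound over $U$. The bound is preserved by base change along $\rho_i$ and by taking images along $\nu_i$.
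\end{proof}

\subsection{\'Etale representatives}
Put $M=Y^\circ\times(\square^\times)^n$. The group $z^{e+n}_{Y|D}(K,n)$ is generated by the closed points of $M_K$. We first remove the inseparable ones. Without modulus, this kind of argument is standard (cf.\ \cite[\S9]{GLL}).

\begin{lem}\label{lem:sep}
If $k$ is perfect or $Y^\circ$ is smooth, then $\CH^{e+n}_{Y|D}(K,n)$ is generated by points which are separable over $K$.
\end{lem}

\begin{proof}
Let $z\in M_K$ be an inseparable closed point. Then $K$ is infinite. The point $z$ lies on a smooth connected affine locally closed $K$-subscheme $M'\subset M_K$. This is clear if $Y^\circ$ is smooth. If $k$ is perfect, use the smooth locus of the closure of the image of $z$ in $M$. We have $l=\dim M'\ge1$, since $z$ is inseparable.

Let $f_i$ generate the ideal $\fm$ of $z$, and let $x_j$ generate the $K$-algebra $\mathcal O(M')$. The linear system spanned by the $f_i$ and the $f_ix_j$ defines an unramified map on $M'\setminus\{z\}$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, a general $(l-1)$-tuple of its members cuts out a curve $C$ which is smooth outside $z$. Such a tuple is linearly independent in $\fm/\fm^2$, so $C$ is regular at $z$.

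Apply Lemma \ref{lem:val}(2), with $A_0=K$, to the components of the graph of $C\to Y^\circ$. This gives generators $a_j$ of $\mathcal O(C)$ and an exponent $c$. Choose a finite map $C\to\A^1_K$ and apply Lemma \ref{lem:pencil} over $K$, with $\Theta=\Delta=\{z\}$. The map $H\to(Y\times\square^{n+1})_K$ is finite. Its image meets no proper face other than $\lambda=0,1$, and it satisfies $|D|\cdot\max(1,|\lambda|)\ge1$. So the push-forward of $[H]$ is admissible. Its boundary is $[E_1]-[E_0]-[z]$, and the $E_i$ are \'etale over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main-2}(2)]
In Lemma \ref{lem:generic}, take for $\beta$ a combination of separable points. Shrink $U$ so that each component $Z$ of $\beta_U$ is contained in $U\times M$ and is finite \'etale over $U$. Then $\rho_i^*Z=[Z\times_UE_i]$, and $Z\times_UE_i$ is finite \'etale over $V$. So $T(\beta_U)$ is an \'etale cycle.
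\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main-2}(3)]
Let $V'=\Spec(R')$ and $\phi$ be as in (2), and put $b=y_1\circ\phi\in R'^\times$.

\textbf{Claim:} \emph{For large $N$, there is a monic $P\in R'[y]$ of degree $N$ such that $P(0)=(-1)^Nb$, the value $P(1)$ is a unit, and $\Nm_{R'/R}(P)\in R[y]$ is separable.}

By the Chinese remainder theorem, we may replace $R$ by one of its residue fields $\kappa$ at a closed point, and $R'$ by a product $\prod_j\kappa_j$ of finite separable extensions. If $\kappa$ is infinite, the requirements are an open condition on the affine $\kappa$-space of the remaining coefficients. For $N\ge2$ this open set has a point over $\bar\kappa$, and hence one over $\kappa$.

If $\kappa$ is finite, we choose successively an element $\theta_j$ of the degree $N$ extension of $\kappa_j$. We ask that it have norm $b$, generate this extension over $\kappa$, and not be $\kappa$-conjugate to an earlier $\theta_i$. There are at least $|\kappa_j|^{N-1}$ elements of norm $b$. At most $2|\kappa_j|^{N/2}$ elements lie in proper subfields, and the number of conjugates to avoid is $O(N)$. So the choice is possible for large $N$. The minimal polynomials of the $\theta_j$ over the $\kappa_j$ prove the Claim.

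Consider now the subscheme
\[
\{(1-\lambda)(y_1-b)(y_1-1)^{N-1}+\lambda P(y_1)=0\}\subset V'\times\A^1\times\P^1.
\]
It is finite flat over $V'\times\A^1$ and misses $y_1=0,\infty$. Remove the locus $y_1=1$, and push forward by $\nu$ and the remaining coordinates of $\phi$. The closure of the result misses $D$, so the result is admissible. It shows that $(\nu,\phi)_*[V']$ is equivalent to the cycle defined by $V''=\Spec R'[y_1]/(P)$. Finally, the map $R[y]/(\Nm P)\to R'[y]/(P)$ is an isomorphism, as one checks on geometric fibers. Thus $V''$ is finite \'etale over $V$, and $y_1$ embeds it in $V\times\square^\times$.
\end{proof}

\section{Dilation and patching of additive cycles}\label{sec:Patch}
We turn to additive cycles, and prove a local-global principle for them. Let $X=\Spec(R)$ be regular, connected and essentially of finite type over $k$. By Lemma \ref{lem:val}, the modulus condition reads
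\begin{equation}\label{eqn:mod}
|t|^{m+1}\|u\|\ge1\quad\text{whenever }|R|\le1.
\end{equation}
Here we may allow $|t|>1$, since the inequality is then automatic.

\subsection{The action of Witt vectors}
We need a chain-level form of the action of big Witt vectors on additive higher Chow groups (cf.\ \cite{Ru}, \cite{KP-aff}). For $P\in1+\tau R[\tau]$, the scheme $\Gamma_P=\Spec R[\tau]/(P)$ is flat and quasi-finite over $X$. For an admissible $Z$, put
\[
P\star Z=\mu_*[Z\times_X\Gamma_P],\qquad\mu(x,t,u,\tau)=(x,\tau t,u).
\]
For $a\in R$, write $[a]$ for the operator $(1-a\tau)\star$. It restricts a cycle to $X_a=\{a\ne0\}$ and pulls it back by $t\mapsto at$. In particular, $[1]$ is the identity.

\begin{lem}\label{lem:Witt}
The operator $P\star$ is a well-defined endomorphism of $\TZ^q(X,\bullet;m)$ and preserves the equidimensional subcomplex. We have
\[
(PQ)\star Z=P\star Z+Q\star Z,\qquad [a](P\star Z)=P(a\tau)\star Z.
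\]
If $P\equiv Q\bmod\tau^{m+1}$, then $P\star$ and $Q\star$ are homotopic, by a homotopy which preserves the equidimensional subcomplex.
\end{lem}

\begin{proof}
Suppose that $P\equiv Q\bmod\tau^{m+1}$, and let $\Gamma=\{P+\lambda(Q-P)=0\}$. This scheme is flat and quasi-finite over $X\times\A^1_\lambda$, since its equation has constant term $1$. On $\Gamma$ we have $|\tau|^{m+1}\max(1,|\lambda|)\ge1$ whenever $|R|\le1$. Together with \eqref{eqn:mod}, this gives
\[
|\tau t|^{m+1}\max(1,|\lambda|)\,\|u\|\ge1\quad\text{on }Z\times_X\Gamma.
\]
If moreover $|\lambda|$, $|u_i|$ and $|\tau t|$ are all at most $1$, then $|\tau|,|t|\ge1$, and hence $|\tau|=|t|=1$. So $\tau$ and $t$ are integral over $R[\tau t,\lambda,u]$, and the map $\mu\times\lambda$ is finite on $Z\times_X\Gamma$.

The cycle $(\mu\times\lambda)_*[Z\times_X\Gamma]$ therefore satisfies the modulus condition. Since $\Gamma$ is flat and quasi-finite over $X\times\A^1$, this cycle meets the faces properly, and it is equidimensional if $Z$ is. It gives the required homotopy. The same argument without $\lambda$ proves the first assertion.

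The first formula holds because $[Z\times_X\Gamma_P]$ is the divisor of $P$ on $Z\times\A^1_\tau$. Both sides of the second formula lie over $X_a$, where it is clear.
\end{proof}

\subsection{Dilation}

\begin{lem}\label{lem:dilation}
Let $0\ne f\in R$ and let $Z$ be admissible over $X_f$. For all large $N$, the cycle $[f^N]Z$ is closed in $X\times\A^1\times\square^{n-1}$ and admissible over $X$. It is equidimensional over $X$ if $Z$ is so over $X_f$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:val}(2) for $R\subset R[1/f]$, we have $|t|^{m+1}\|u\|\ge|f|^c$ on $Z$ whenever $|R|\le1$. If $N(m+1)>c$, it follows that
\[
|t|^{m+1}\|u\|\ge|f|^{-1}\quad\text{on }[f^N]Z.
\]
Hence $1/f$ is integral over $R[t,u]$ on $[f^N]Z$. So $f$ is a unit on the closure of $[f^N]Z$, which means that $[f^N]Z$ is closed. The displayed inequality implies \eqref{eqn:mod}. The remaining conditions hold because the fibers over $\{f=0\}$ are empty.
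\end{proof}

Suppose that $\alpha$ is a chain over $X$, and that $\alpha=\beta+\partial\gamma$ over $X_f$. For large $N$ and every $g=af\in fR$, the chains $[g^N]\beta=[a^N][f^N]\beta$ and $[g^N]\gamma$ are defined over $X$. We then have
\begin{equation}\label{eqn:dilate}
[g^N]\alpha=[g^N]\beta+\partial[g^N]\gamma\quad\text{over }X,
\end{equation}
because all components of all three terms lie over $X_f$.

\subsection{Patching}

\begin{lem}\label{lem:patch}
Let $M$ be a homology group of $\TZ^q(X,\bullet;m)$ or of its quotient by the equidimensional subcomplex, and let $S\subset M$ be a subgroup. Suppose that for every $\alpha\in M$ and every maximal ideal $\fp\subset R$, there are $f\in R\setminus\fp$ and $N\ge1$ such that $[g^N]\alpha\in S$ for all $g\in fR$. Then $S=M$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Witt}, the rule $P\mapsto P\star$ is a homomorphism from the multiplicative group $1+\tau R[\tau]/(\tau^{m+1})$ to the additive group $\operatorname{End}(M)$. Fix $\alpha\in M$. We show by descending induction on $i\ge1$ that $P\star\alpha\in S$ whenever $P\equiv1\bmod\tau^i$. This is trivial for $i=m+1$, and the case $P=1-\tau$ is the lemma.

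Apply the hypothesis to $\beta=P\star\alpha$. We obtain $f_1,\dots,f_l$ generating the unit ideal. Taking the product of the exponents, we may use one $N$ for all of them. The $Ni$-th powers in $R$ additively generate a subring $R_0$, over which $R$ is integral. By lying-over, the $f_j^{Ni}$ generate the unit ideal of $R_0$. Therefore
\[
1=\sum_\sigma\epsilon_\sigma g_\sigma^{Ni},\qquad\epsilon_\sigma=\pm1,\quad g_\sigma\in f_1R\cup\dots\cup f_lR.
\]
It follows that $Q=P(\tau)\prod_\sigma P(g_\sigma^N\tau)^{-\epsilon_\sigma}$ is congruent to $1$ modulo $\tau^{i+1}$. By induction, $\beta=Q\star\alpha+\sum_\sigma\epsilon_\sigma[g_\sigma^N]\beta$ lies in $S$.
\end{proof}

\section{Generation by symbols}\label{sec:Symb}
The goal of this section is Proposition \ref{prop:global}, which gives explicit generators of $\TCH^n(X,n;m)$. We put $r=n-1$ throughout.

\subsection{Symbols}
Let $A$ be regular and essentially of finite type over $k$. Let $P\in1+tA[t]$, and let $\beta=(\beta_1,\dots,\beta_r)$ be units of $A[t]/(P)$. The closed subscheme
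\[
\{P=0,\ y_1=\beta_1,\dots,y_r=\beta_r\}\subset\Spec(A)\times\A^1\times\square^r
\]
is flat and quasi-finite over $A$ and misses the proper faces. It satisfies \eqref{eqn:mod}, since $|t|\ge1$ on it whenever $|A|\le1$. We call the class $\langle P;\beta\rangle\in\TCH^n(A,n;m)$ of its cycle a \emph{symbol}.

\begin{lem}\label{lem:rel}
Symbols satisfy the following relations.
\begin{enumerate}
\item $\langle PQ;\beta\rangle=\langle P;\beta\rangle+\langle Q;\beta\rangle$ if the $\beta_j$ are units modulo $PQ$.
\item $\langle P;\dots,bb',\dots\rangle=\langle P;\dots,b,\dots\rangle+\langle P;\dots,b',\dots\rangle$.
\item Suppose that $P_\lambda-1$ lies in the ideal $(t,\lambda t^{m+1})$ of the ring $A[t,\lambda t^{m+1}]$. Let $\beta(\lambda)$ be a tuple of units of $A[t,\lambda]/(P_\lambda)$. Then $\langle P_0;\beta(0)\rangle=\langle P_1;\beta(1)\rangle$.
\end{enumerate}
In particular, if all $\beta_j$ lie in $A^\times t^{\Z}$, then $\langle P;\beta\rangle$ depends on $P$ only modulo $t^{m+1}$.
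\end{lem}

\begin{proof}
Part (1) is an equality of cycles. For (2), replace the equation for $y_j$ by
\[
(1-\lambda)(y_j-b)(y_j-b')+\lambda(y_j-bb')(y_j-1)=0.
\]
This polynomial is monic in $y_j$ and its constant term is a unit. So we obtain an admissible cycle whose boundary is the required relation. For (3), use the subscheme $\{P_\lambda=0,\ y=\beta(\lambda)\}$. It is flat and quasi-finite over $A[\lambda]$. Whenever $|A|\le1$, we have $|t|\ge1$ or $|\lambda t^{m+1}|\ge1$ on it, so the modulus condition holds.
\end{proof}

\subsection{The local case}
The next statement can also be extracted from \cite[Theorem 1.1]{KP-dRW}. The \'etaleness in Theorem \ref{thm:Main-2} allows a short direct proof. It uses the presentation of differential forms by logarithmic symbols, due to Bloch and Kato \cite[Lemma 4.2]{BK}.

\begin{prop}\label{prop:local}
If $A$ is local, then $\TCH^n(A,n;m)$ is generated by the symbols $\langle1-ct^i;\beta\rangle$ with $c\in A$, $i\ge1$ and $\beta_j\in A^\times t^{\Z}$.
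\end{prop}

\begin{proof}
The pair $(\A^1,(m+1)\{0\})$ is defined over the prime field. By Theorem \ref{thm:Main-2}(2), the group is generated by classes $\nu_*\langle1-at;b_1,\dots,b_r\rangle$. Here $\nu$ is given by a finite \'etale $A$-algebra $A'$, and $a$, $b_j$, $1-b_j$ are units of $A'$.

Let $L\subset\TCH^n(A',n;m)$ be generated by the symbols $\langle P;\beta\rangle$ with all $\beta_j\in A^\times t^{\Z}$. For these we have $\nu_*\langle P;\beta\rangle=\langle\Nm_{A'/A}P;\beta\rangle$ by \cite[Proposition 1.4]{Fu}. Modulo $t^{m+1}$, the norm is a product of polynomials $1-ct^i$. So it suffices to show that $\langle1-at;b_1,\dots,b_r\rangle\in L$. This is trivial if $r=0$. If $r\ge1$, the existence of $b_1$ shows that no residue field of the semi-local ring $A'$ is $\F_2$. Every element of $A'$ is then a sum of two units.

\textbf{Claim:} \emph{The group $A'\otimes_{\Z}A'^\times$ is generated by the elements $b\otimes b$ with $b\in A'^\times$ and the elements $a\otimes b$ with $a\in A'$, $b\in A^\times$.}

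Let $I$ be the subgroup of sums $\sum n_l\,v_l\otimes v_l$, where $n_l\in\Z$, $v_l\in A'^\times$ and $\sum n_lv_l=0$. For a unit $a$ and such a sum, we have $\sum n_l\,av_l\otimes v_l=\sum n_l\,av_l\otimes av_l$. Hence $I$ is an $A'$-submodule. Let $\Omega$ be the quotient of $A'\otimes A'^\times$ by $I$ and by the image of $A'\otimes A^\times$. The rule $\sum n_lv_l\mapsto\sum n_l\,v_l\otimes v_l$ is a well-defined additive map $A'\to\Omega$. It satisfies the Leibniz rule on units, and hence everywhere. Its image generates $\Omega$ as a module. It kills $A$, since a local ring is additively generated by its units. As $A'$ is unramified over $A$, we get $\Omega=0$. This proves the Claim.

Let $F^i\subset\TCH^n(A',n;m)$ be generated by the $\langle P;\beta\rangle$ with $P\equiv1\bmod t^i$ and $\beta_j\in A'^\times t^{\Z}$. By Lemma \ref{lem:rel}, we have $F^{m+1}=0$. Moreover $F^i/F^{i+1}$ is generated by the $\langle1-at^i;\beta\rangle$, and these are additive in $a\in A'$. Fix all entries but the $j$-th. We obtain a homomorphism
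\[
A'\otimes A'^\times\to F^i/F^{i+1},\qquad a\otimes b\mapsto\langle1-at^i;\dots,b,\dots\rangle.
\]
It sends $b\otimes b$ to $\langle1-bt^i;\dots,t^{-i},\dots\rangle$. By the Claim, each generator of $F^i/F^{i+1}$ is thus a combination of generators which have the same other entries and whose $j$-th entry lies in $A^\times t^{\Z}$. Doing this for $j=1,\dots,r$, we get $F^i\subset L+F^{i+1}$. Hence $F^1\subset L$.
\end{proof}

\subsection{The affine case}

\begin{prop}\label{prop:global}
Let $X=\Spec(R)$ be regular and essentially of finite type over $k$. Then $\TCH^n(X,n;m)$ is generated by the symbols
\begin{equation}\label{eqn:gen}
\langle1-t^ib_0b_1\cdots b_r;\ tb_1,\dots,tb_r\rangle,\qquad i\ge1,\quad b_0,\dots,b_r\in R.
\end{equation}
\end{prop}

\begin{proof}
Let $S$ be the subgroup that they generate. We check the hypothesis of Lemma \ref{lem:patch} for a class $\alpha$ and a maximal ideal $\fp$. By Proposition \ref{prop:local} and Lemmas \ref{lem:rel}(2) and \ref{lem:limit}, there is an $f\notin\fp$ such that $\alpha$ is, over $X_f$, a combination of symbols $\langle1-ct^i;\beta\rangle$ of the following kind: $fc\in R$, and each $\beta_j$ is either $t$ or an element of $R$ dividing $f$.

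Take $N>r+1$ so large that \eqref{eqn:dilate} applies, and let $0\ne g\in fR$. Then, over $X$, the class $[g^N]\alpha$ is a combination of symbols $\langle1-g^{Ni}ct^i;\beta'\rangle$, where each $\beta'_j$ is $g^Nt$ or a divisor of $g$. Note that $g^{Ni}c\in g^{r+1}R$. We have $g^Nt=(tg)^Nt^{1-N}$ and $b=(tb)t^{-1}$. By Lemma \ref{lem:rel}(2), we may therefore assume that $\beta'_j=tb_j$, with $b_j$ dividing $g$ (possibly $b_j=1$). Then $b_1\cdots b_r$ divides $g^{Ni}c$, so the symbol has the form \eqref{eqn:gen}.
\end{proof}

\section{The main results}\label{sec:MR}
We now complete the proofs of Theorems \ref{thm:Main-1} and \ref{thm:Main-3}, and discuss the hypotheses.

\subsection{The moving lemma over affine schemes}

\begin{proof}[Proof of Theorem \ref{thm:Main-1}(1)]
Let $\alpha$ be a chain over $X=\Spec(R)$ with equidimensional boundary, and let $\fp$ be a maximal ideal. By Theorem \ref{thm:Main-2}(1) for $R_\fp$ and Lemma \ref{lem:limit}, we have $\alpha=\beta+\partial\gamma$ over $X_f$ for some $f\notin\fp$, with $\beta$ equidimensional. By Lemmas \ref{lem:Witt} and \ref{lem:dilation}, the chain $[g^N]\beta$ in \eqref{eqn:dilate} is equidimensional over $X$. Lemma \ref{lem:patch} with $S=0$ now shows that the quotient complex is acyclic.
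\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main-1}(2) and (3)]
By Proposition \ref{prop:global}, it suffices to move a symbol \eqref{eqn:gen}. Let $N,N'>m$ and $\epsilon\in k^\times$, and put
\begin{gather*}
B_0=b_0+\lambda\epsilon t^{N'},\qquad B_j=b_j+\lambda t^N\quad(1\le j\le r),\\
Q=\prod_{j=1}^rB_j\bigl(1-\lambda(tB_j)^N\bigr),\qquad P_\lambda=1-t^iB_0Q.
\end{gather*}
The polynomial $P_\lambda$ and the entries $tB_j$ satisfy the hypotheses of Lemma \ref{lem:rel}(3). At $\lambda=0$ they give \eqref{eqn:gen}. From now on we set $\lambda=1$. Our symbol is then represented by
\[
Z=\{t^iB_0Q=1,\ y_1=tB_1,\dots,y_r=tB_r\}.
\]
The leading coefficient of $P_1$ is $\pm\epsilon$. The functions $t$, $B_j$ and $1-tB_j$ divide $t^iQ$, so they are units modulo $P_1$. Thus $Z$ lies in $X\times\G_m\times(\square^\times)^r$, and it projects isomorphically onto $\{P_1=0\}\subset X\times\A^1$, which is finite flat over $X$. All intermediate projections of $Z$ are therefore isomorphic to $Z$. It remains to make $Z$ regular, and \'etale over $X$ in the situation of (3). Its components will then be the required sfs-cycles.

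Suppose that $k$ has characteristic $p>0$. Take $N$ divisible by $p$, so that $\partial Q/\partial t=0$. If $p\nmid i$, take $N'=N$. Then $t\,\partial P_1/\partial t=-i\,t^iB_0Q$, which equals $-i$ on $Z$. If $p\mid i$, take $N'=N+1$. Then $\partial P_1/\partial t=-\epsilon t^{i+N}Q$. In both cases $\partial P_1/\partial t$ is a unit on $Z$, so $Z$ is \'etale over $X$.

Suppose that $k$ has characteristic zero. Then $Z$ is isomorphic to the fiber over $\epsilon$ of the function
\[
t^{-N'}\bigl((t^iQ)^{-1}-b_0\bigr)
\]
on the smooth scheme $\{tQ\ne0\}\subset X\times\A^1$. By generic smoothness, $Z$ is smooth for all but finitely many $\epsilon$. If $X$ is semi-local, apply generic smoothness to each of the finitely many closed fibers over $X$. For all but finitely many $\epsilon$, the closed fibers of the finite flat map $Z\to X$ are \'etale, and so is the map itself.
\end{proof}

\subsection{Bloch's higher Chow groups}

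\begin{proof}[Proof of Theorem \ref{thm:Main-3}]
The first assertion is trivial for $n=0$, and is Theorem \ref{thm:Main-2}(3) with $Y=\Spec(k)$ for $n\ge1$. For the second we use an obstruction of the type introduced by Atiyah and Hirzebruch \cite{AH}.

For smooth quasi-projective complex varieties, the \'etale cycle class gives maps
\[
\cl\colon\CH^q(-,n;\Z/N)\to H^{2q-n}(-(\C),\Z/N).
\]
They are compatible with pull-backs, products, projective push-forwards and Bocksteins; see \cite[\S\S3--4]{GL}. By Kummer theory, they are bijective for $q=1$ and $n=1,2$.

Let $X$ be the product of two copies of $\P^4_{\C}\setminus\{\sum x_i^2=0\}$. Each factor is affine and homotopy equivalent to $\mathbb{RP}^4$. Hence $H^*(X(\C),\Z/2)=\F_2[a,b]/(a^5,b^5)$, with $a$ and $b$ in degree one. Lifting $1,a,b$ to weight one and multiplying, we get an element of $\CH^3(X,4;\Z/2)$ with class $ab$. Its integral Bockstein $\alpha\in\CH^3(X,3)$ has mod $2$ class
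\[
\cl(\alpha)=\Sq^1(ab)=a^2b+ab^2.
\]
The Milnor operation $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$ is a derivation, and it raises classes of degree one to the fourth power. Thus $Q_1\cl(\alpha)=a^2b^4+a^4b^2\ne0$.

Now let $Z\subset X\times(\square^\times)^3$ be integral, and finite surjective over $X$. Let $\widetilde Z\to Z$ be a projective resolution of singularities, with induced map $\pi\colon\widetilde Z\to X$. The coordinates $y_j$ are units on $\widetilde Z$, and $[Z]=\pi_*(\{y_1\}\cdot\{y_2\}\cdot\{y_3\})$. Each $\cl\{y_j\}$ is pulled back from $\C^\times$, so it is killed by $Q_1$. The operation $Q_1$ has odd degree, so it kills the Thom class of every complex vector bundle, and hence commutes with $\pi_*$. It follows that $Q_1\cl[Z]=0$. So $\alpha$ is not a combination of such cycles.
\end{proof}

\begin{remk}\label{remk:sharp}
We use the classical isomorphism $\TCH^1(K,1;m)\cong1+tK[t]/(t^{m+1})$ for a field $K$, which sends $\{P=0\}$ to $P$ (see \cite{Ru}).
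\begin{enumerate}
\item Affineness is needed in Theorem \ref{thm:Main-1}(1). There is no nonzero equidimensional cycle in $\TZ^2(\P^1,1;m)$. But a rational point with $t=1$ has nonzero class, since it pushes forward to $1-t\in\TCH^1(k,1;m)$.
\item Theorem \ref{thm:Main-1}(3) fails for $X=\Spec\C[x]$. All finite \'etale cycles in $X\times\G_m$ are constant, while the class of $\{1-xt=0\}$ is not.
\item Regularity cannot be weakened to normality in Theorem \ref{thm:Main-2}(1). Indeed, for $Y=\Spec(k)$ the statement implies that the divisor class group of $V$ is zero.
\item Smoothness cannot be added to Theorem \ref{thm:Main-2}(1) in positive relative dimension, even for $V=\Spec(\C)$, $D=\emptyset$ and $n=0$. By \cite{HRT}, there are Grassmannians whose Chow groups are not generated by smooth subvarieties.
\end{enumerate}
\end{remk}

\end{document}
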